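# The Dyson Ferrari–Spohn diffusion converges to the Airy line ensemble in total variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari and Shlosman proved that the top one of $M$ non-intersecting Ferrari–Spohn diffusions converges to the Airy$_2$ process. Dimitrov and Serio extended this to weak convergence of finitely many curves on compact time intervals. We prove that, on any fixed time interval, the top $k$ curves converge in total variation if and only if $k=o(M)$. We also determine the Hellinger distance to the Airy line ensemble, up to logarithmic factors, for every number of curves and every length of the time interval.

## 1. Results

Let $-\omega_1>-\omega_2>\cdots$ be the zeros of $\operatorname{Ai}$. Put
$$\varphi_n(x)=\frac{\operatorname{Ai}(x-\omega_n)}{|\operatorname{Ai}'(-\omega_n)|},\qquad W=\{x_1>\dots>x_M>0\},\qquad \Omega(x)=\big|\det[\varphi_n(x_j)]_{n,j\le M}\big|.$$
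The Dyson Ferrari–Spohn diffusion of Ioffe, Velenik and Wachtel [IVW] is the stationary solution in $W$ of
$$dX=b(X)\,dt+\sqrt2\,dB,\qquad b=2\nabla\log\Omega. \tag{1}$$
Compared with [FS], time is already rescaled by the factor $2$, and $X_1$ is the top curve. Let $a=(3\pi M/2)^{2/3}$. Let $\mathcal A_1>\mathcal A_2>\cdots$ be the stationary Airy line ensemble, so that $\mathcal A_1$ is the Airy$_2$ process.

**Previous results.** Ferrari and Shlosman [FS] proved that $X_1-a\to\mathcal A_1$ in finite-dimensional distributions. The strongest result for this model that I know of is due to Dimitrov and Serio [DS]: for fixed $k$ and $T$, $(X_i-a)_{i\le k}$ converges weakly to $(\mathcal A_i)_{i\le k}$ in $C([0,T],\mathbb R^k)$. Neither theorem gives a rate. General methods for weak convergence to Airy line ensembles are developed in [AH, HZ, HXX]. For Dyson Brownian motion, a different model, Landon [La] has quantitative estimates over growing ranks and times.

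**New results.** For probability measures $P,Q$ write
$$d_{TV}(P,Q)=\sup_E|P(E)-Q(E)|,\qquad d_H(P,Q)^2=\int(\sqrt{dP}-\sqrt{dQ})^2 .$$
Then $\frac12d_H^2\le d_{TV}\le d_H$. Also, $d_H^2$ is jointly convex and is at most the relative entropy. Let $D_{TV}(M,k,T)$ and $D_H(M,k,T)$ be these distances between the laws of
$$(X_i(t)-a)_{i\le k,\ 0\le t\le T}\qquad\text{and}\qquad(\mathcal A_i(t))_{i\le k,\ 0\le t\le T}.$$
The two families of paths can be coupled to be *identical* with probability $1-D_{TV}$.

**Theorem 1 (sharp threshold).** Let $1\le k_M\le M$ and $0\le T_M=o(M^{1/3}/\log^2M)$. Then
$$D_{TV}(M,k_M,T_M)\to0\quad\Longleftrightarrow\quad k_M/M\to0 .$$

**Theorem 2 (rate).** Put $R=M^{-1/3}(k^{2/3}+Tk^{1/3})^{1/2}$. There are absolute constants $c,C>0$ such that, for all large $M$ and all $T\ge0$:

* (a) $D_H\le CR\log M$ if $\log M\le k\le M$.
* (b) $D_H\ge c\min(1,R)$ if $k=1$ or $\log M\le k\le M$. Moreover, $D_{TV}\ge cM^{-1/3}$ for every $k$.

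Both distances increase with $k$. Hence, for all $1\le k\le M$,
$$c\min\big(1,R(\log M)^{-1/3}\big)\le D_H\le CR(\log M)^{4/3}.$$
In particular, for fixed $k$ and $T$ the total variation distance is $M^{-1/3+o(1)}$. The centred top curve can be made to coincide with the Airy$_2$ process, with probability tending to one, on an interval of length $M^{2/3}/\log^3M$, but not on one of length $M^{2/3}$.

The lower bounds, including necessity in Theorem 1, concern the centring $a$ used in [FS, DS]. I make no optimality claim for other centrings.

**Method.** The curve $\mathcal A_{M+1}$ acts as an almost flat floor for the curves above it. Changing boundary data monotonically gives a monotone likelihood ratio, so it suffices to compare probabilities of increasing events (Section 3). We compare these by moving the top curves with a drift of small entropy cost (Section 4). For Theorem 1 we combine this with an exact coupling at one time, obtained from a resolvent identity (Section 6).

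## 2. Preliminaries

Throughout, $M$ is large and $c,C$ are absolute constants. We write $A=\mathcal A+a$. Inequalities, shifts by constants and scalar functions act coordinatewise. The *window* is $\{1,\dots,k\}\times[0,T]$.

### Known facts

**(F1) The diffusion** [IVW, FS]. Let $H=-\nabla^2+\sum x_i$ on $W$ with Dirichlet boundary conditions, and let $p_t$ be the kernel of $e^{-tH}$. The eigenfunctions of $H$ are the Slater determinants of the $\varphi_n$. The normalised ground state is $\Omega$, with energy $E_0=\sum_{n\le M}\omega_n$ and spectral gap $\omega_{M+1}-\omega_M$.

The diffusion (1) never leaves $W$. It has transition density $e^{E_0t}p_t(x,y)\Omega(y)/\Omega(x)$ and is reversible for $\Omega^2dx$. We write $Q_{t_0,x}$ for its law when started from $x$ at time $t_0$. The ground state of a convex potential on a convex domain is log-concave [BL], so
$$(y-z)\cdot(b(y)-b(z))\le0\qquad(y,z\in W). \tag{2}$$

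**(F2) Gibbs property.** *Boundary data* on $J=[t_0,t_1]$ are a triple $(x,y,g)$ with $g\in C(J)$, $x_1>\dots>x_M>g(t_0)$ and $y_1>\dots>y_M>g(t_1)$. Let $P^{x,y,g}$ be the law of $M$ independent Brownian bridges of variance $2$ from $x$ to $y$, reweighted by
$$\mathbf 1\{w_1>\dots>w_M>g\text{ on }J\}\exp\Big(-\sum_i\int_Jw_i\,dt\Big).$$
Adding a constant to $(x,y,g)$ shifts the paths by that constant.

By the Feynman–Kac formula, $X|_J$ given its endpoints has law $P^{x,y,0}$. Given their endpoints and $g=A_{M+1}|_J$, the curves $(A_i|_J)_{i\le M}$ have law $P^{x,y,g}$. This is the Brownian Gibbs property of $2^{-1/2}(\mathcal A_i(t)-t^2)$ [CH] combined with the Cameron–Martin formula, as observed in [DS, Section 2.2].

**(F3) Determinantal structure.** The point processes $X(0)$ and $A(0)$ are determinantal, with kernels
$$K_X(x,y)=\sum_{n\le M}\varphi_n(x)\varphi_n(y),\qquad K_A(x,y)=\int_{-\infty}^a\operatorname{Ai}(x-\lambda)\operatorname{Ai}(y-\lambda)\,d\lambda .$$
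The number of points above a given level is distributed as a sum of independent Bernoulli variables [Ly]. As $y\to\infty$, the count $\#\{i:\mathcal A_i(0)>-y\}$ has mean $\frac2{3\pi}y^{3/2}+O(1)$ and variance $O(\log y)$ [So]. If $0\le K\le K'\le1$ are trace class, the corresponding processes can be coupled so that the first is a subset of the second [Go, Ly].

**(F4) Airy functions** [DLMF, Chapter 9]. We have $\omega_n=(\frac{3\pi}2(n-\frac14))^{2/3}(1+O(n^{-2}))$, so $\omega_M<a<\omega_{M+1}$. Also
$$\alpha_n:=\operatorname{Ai}'(-\omega_n)^{-2}\asymp n^{-1/3}\asymp\omega_{n+1}-\omega_n .$$
For $|\arg z|\le\pi$,
$$|\operatorname{Ai}(z)|\le C(1+|z|)^{-1/4}\exp(-\tfrac23\operatorname{Re}z^{3/2}). \tag{3}$$
For real $x$, $\operatorname{Ai}'(x)^2\le C(1+x_-)^{1/2}e^{-x_+}$. For $y\ge0$, $\int_{-y}^\infty\operatorname{Ai}^2\asymp\sqrt{1+y}$.

**(F5) Four functions theorem** (Ahlswede–Daykin; see [KR]). Let $f_1,\dots,f_4\ge0$ be functions on $\mathbb R^n$ or $\{0,1\}^n$. If $f_1(u)f_2(v)\le f_3(u\wedge v)f_4(u\vee v)$ for all $u,v$, then $\int f_1\int f_2\le\int f_3\int f_4$.

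### A priori estimates

Fix large absolute constants $C_0,C_1$. Put $\varepsilon=C_1M^{-1/3}\log M$ and $S=M^{10}$. With $x_{M+1}=0$, define
$$\mathcal G_j=\Big\{x\in W:\ x_1\le jM,\ \min_{i\le M}(x_i-x_{i+1})\ge M^{-4}/j\Big\},\qquad j=1,2 .$$
Let $N_\ell(t)=\#\{i:X_i(t)>a-\ell\}$.

**Lemma 3.**

(a) For $1\le\ell\le a/2$, we have $\mathbb EN_\ell\asymp\ell^{3/2}$ and $\sum_{n\le M}\int_{a-\ell}^\infty(\varphi_n'^2+\varphi_n^2)\le C\ell^{5/2}$.

(b) For $M^{1/4}\le i\le M+1$,
$$\mathbb P\big(|\mathcal A_i(0)+(3\pi i/2)^{2/3}|>Ci^{-1/3}\log M\big)\le M^{-100}.$$

(c) Each of the following events has probability at least $1-CM^{-2}$:

1. $|A_{M+1}(t)|\le\varepsilon$ for all $|t|\le2S$.
2. $X_k(t)\ge a-L$ for all $t\in[0,M]$, provided $k\ge\log M$ and $C_0k^{2/3}\le L\le a/4$.
3. $X(t)\in\mathcal G_1$ and $(A_i(t)+2\varepsilon)_{i\le M}\in\mathcal G_1$, for a given $t$.

*Proof.* (a) The sum of $\alpha_n$ over the $\omega_n$ in any unit interval is bounded. Grouping terms in this way and using (F4) gives
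$$K_X(x,x),\ K_A(x,x)\le C(1+(a-x)_+)^{1/2}e^{-(x-a)_+}. \tag{4}$$
The same bound with exponent $3/2$ holds for $\sum_{n\le M}\varphi_n'(x)^2$. Integration gives the upper bounds. For the lower bound, keep the terms with $\omega_n\in[a-\ell/2,a]$. Each contributes at least $c\alpha_n\sqrt\ell$, and these $\alpha_n$ sum to at least $c\ell$.

(b) At the levels $-(3\pi i/2)^{2/3}\pm Ci^{-1/3}\log M$, the mean count in (F3) differs from $i$ by a large multiple of $\log M$. Its variance is $O(\log M)$. Apply Bernstein's inequality.

(c) We use the forward–backward argument of Lyons and Zheng. By reversibility, both variables $\pm(X_i(t)-X_i(s))-\int_s^tb_i(X)\,du$ have law $N(0,2(t-s))$. Subtracting them gives $\mathbb E|X_i(t)-X_i(s)|^4\le12(t-s)^2$. By [DS] and Fatou's lemma, the same holds for every $\mathcal A_i$.

By Kolmogorov's continuity estimate, the oscillation of any one curve on an interval of length $\delta$ has fourth moment at most $C\delta^2$. Cut $[-2S,2S]$ into intervals of length $M^{-15}$. With probability at least $1-CM^{-3}$, a given curve oscillates by at most $M^{-1/2}$ on each of them.

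It remains to take a union bound over grid points. For event 1, use (b). For event 2, note that $\mathbb EN_{L/2}\ge cC_0^{3/2}k$, so Chernoff's bound gives $\mathbb P(N_{L/2}<k)\le M^{-100}$.

For event 3, the two-point function of either process is at most $K(x,x)K(y,y)$. By (4), the expected number of pairs in $[-1,\infty)$ at distance less than $M^{-4}$ is $O(M^{-4+4/3})$. The conditions on the highest and lowest points follow from (4) and event 1. ∎

**Lemma 4.** Let $x,y\in\mathcal G_2$, $t_0\le-1$, $T\ge0$ and $J=[t_0,T+S]$. For the laws restricted to $[0,T]$,
$$d_{TV}(P^{x,y,0},Q_{t_0,x})\le e^{-M},\qquad d_{TV}(Q_{-S,x},\operatorname{Law}X)\le e^{-M}.$$

*Proof.* Let $x,z\in\mathcal G_2$. Bridges of duration one from $x$ to $z$ stay in $W$ if each coordinate stays within $M^{-4}/8$ of its linear interpolation. By the Brownian small-ball estimate this has probability at least $(e^{-CM^8})^M$. Hence $p_1(x,z)\ge e^{-CM^9}$.

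Comparison with the free heat kernel gives $\|p_1(x,\cdot)\|_2\le1$ for all $x\in W$, so $\Omega\le e^{E_0}\le e^{M^2}$. By Lemma 3(c), $\int_{\mathcal G_2}\Omega\ge e^{-M^2}\int_{\mathcal G_2}\Omega^2\ge\frac12e^{-M^2}$. Therefore
$$\Omega(x)=e^{E_0}\int p_1(x,z)\Omega(z)\,dz\ge e^{-CM^9}\qquad(x\in\mathcal G_2).$$

Put $u_t^x(z)=e^{E_0t}p_t(x,z)/(\Omega(x)\Omega(z))$. For $t\ge1$, the spectral gap gives
$$\|u_t^x-1\|_{L^2(\Omega^2)}\le e^{-c(t-1)M^{-1/3}}e^{E_0}/\Omega(x)\le e^{CM^9-c(t-1)M^{-1/3}}.$$
Taking $t=S$ proves the second claim.

On $[t_0,T]$, the density of $P^{x,y,0}$ with respect to $Q_{t_0,x}$ is proportional to $u_S^y(w(T))$. By Cauchy–Schwarz,
$$Q_{t_0,x}\big(|u_S^y(w(T))-1|\big)\le\|u_S^y-1\|_{L^2(\Omega^2)}\,\|u^x_{T-t_0}\|_{L^2(\Omega^2)}\le e^{-2M}.$$
This proves the first claim. ∎

## 3. Reduction to increasing events

A *threshold map* is a map of the form $\pi(w)=(\mathbf 1\{w_{i_j}(t_j)>z_j\})_{j\le n}\in\{0,1\}^n$. It commutes with $\wedge$ and $\vee$. By martingale convergence, $d_{TV}$ and $d_H$ on the window are the suprema of the same distances between images under threshold maps of the window.

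**Lemma 5.** Let $(x,y,g)\le(x',y',g')$ be boundary data on the same interval. Let $p,q$ be the images of $P^{x,y,g}$ and $P^{x',y',g'}$ under a threshold map. Below, $\psi$ and $\psi'$ range over increasing functions $\{0,1\}^n\to[0,1]$.

(a) $p(\psi)\le q(\psi)$, and $p(\psi\psi')\ge p(\psi)p(\psi')$.

(b) $d_{TV}(p,q)=\sup_\psi\,(q(\psi)-p(\psi))$.

(c) Let $0<\delta\le1$. If a probability measure $q'$ satisfies $q(\psi)\le q'(\psi)+\delta$ for all $\psi$, then
$$d_H(p,q)^2\le d_H(p,q')^2+5\sqrt\delta .$$

*Proof.* We first show that
$$p(u)q(v)\le p(u\wedge v)\,q(u\vee v). \tag{5}$$
Take a finite time grid containing the $t_j$. Replace the area by a Riemann sum. Replace the ordering constraint by the requirement that all gaps, including the gap to the floor, are at least $\beta>0$ at grid times.

The resulting densities $F,F'$ satisfy $F(w)F'(w')\le F(w\wedge w')F'(w\vee w')$. Indeed, this holds separately for each Gaussian transition factor, for the area factor and for each constraint. Apply (F5) to
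$$F\mathbf 1_{\pi=u},\qquad F'\mathbf 1_{\pi=v},\qquad F\mathbf 1_{\pi=u\wedge v},\qquad F'\mathbf 1_{\pi=u\vee v}.$$
This gives (5) for the approximating measures. Refine the grid and then let $\beta\downarrow0$. Bounded convergence under the bridge laws gives (5).

(a) These are the Holley and FKG inequalities. Apply (F5) to $(p\psi,q,p,q\psi)$ and to $(p\psi,p\psi',p,p\psi\psi')$, using (5) with equal data in the second case.

(b) By (5), $q/p\in[0,\infty]$ is increasing on $\{p+q>0\}$. Take $\psi$ to be the indicator of the upward closure of $\{q>p\}$.

(c) Let $\Lambda=\delta^{-1/2}$. Truncate $\sqrt{q/p}$ to $[\Lambda^{-1},\Lambda]$, and extend it to an increasing function $f:\{0,1\}^n\to[\Lambda^{-1},\Lambda]$. Pointwise,
$$pf+q/f\le2\sqrt{pq}+2(p+q)/\Lambda .$$
The hypothesis with $\psi=1-1/(\Lambda f)$ gives $q(1/f)\ge q'(1/f)-\Lambda\delta$. Hence
$$2\sum\sqrt{pq}+4/\Lambda\ \ge\ p(f)+q'(1/f)-\Lambda\delta\ \ge\ 2\sum\sqrt{pq'}-\Lambda\delta .$$
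Since $d_H(p,q)^2=2-2\sum\sqrt{pq}$, this is the claim. ∎

## 4. Moving the top curves

Fix a smooth nondecreasing function $\chi_0$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For $1\le L\le a/4$, put
$$\chi(x)=\chi_0((x-a)/L),\qquad\Phi_\eta(x)=x+\eta\chi(x),\qquad I=[a-2L,a-L].$$
Then $|\chi'|\le CL^{-1}\mathbf 1_I$ and $|\chi''|\le CL^{-2}\mathbf 1_I$. If $L\ge C_0$ and $|\eta|\le1$, then $\frac12\le\Phi_\eta'\le2$ and $\Phi_\eta$ is a diffeomorphism of $W$.

This is a deformation of Mermin–Wagner type. It changes the quadratic variation, so the law of $\Phi_\eta(X)$ cannot be compared directly with that of $X$. Instead we track $\Phi_\eta(X)$ with a feedback drift, as in the asymptotic couplings of Hairer and Mattingly.

**Lemma 6.** Let $C_0\le L\le a/4$ and $-M\le t_0<0\le T\le M$. Let $\eta:[t_0,T]\to[-\eta_0,\eta_0]$ be deterministic and Lipschitz, with $0<\eta_0\le1$. Put $Z(t)=\Phi_{\eta(t)}(X(t))$. There is a process $Y$ on the same probability space, with $Y(t_0)=Z(t_0)$, such that on $[t_0,T]$
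$$\mathbb E\,d_H\big(\operatorname{Law}(Y\mid X(t_0)),\,Q_{t_0,Z(t_0)}\big)^2\le C\int_{t_0}^T\big(\eta_0^2L^{1/2}+\dot\eta^2L^{3/2}\big)\,dt, \tag{6}$$
and, for $0<\theta\le1$ and the Euclidean norm $|\cdot|$,
$$\mathbb P\Big(\sup_{[t_0,T]}|Y-Z|\ge\theta\eta_0\Big)\le CM^2e^{-\theta^2L^{3/2}}+M^{-2}. \tag{7}$$

*Proof.* **Step 1: the energy of the deformed ground state.** For constant $\eta\in[-1,1]$, define $\Psi_\eta$ by
$$\Psi_\eta(\Phi_\eta(x))=\Omega(x)\prod_i\Phi_\eta'(x_i)^{-1/2}.$$
Then $\Psi_\eta^2$ is the density of $\Phi_\eta(X(0))$. Also, $\Psi_\eta$ is a Slater determinant of orthonormal functions and lies in the form domain of $H$. A change of variables gives its energy:
$$\mathcal E(\eta)=\sum_{n\le M}\int_0^\infty\big(v_n^2+\Phi_\eta\varphi_n^2\big)\,dx,\qquad v_n=\frac{\varphi_n'}{1+\eta\chi'}-\frac{\eta\chi''\varphi_n}{2(1+\eta\chi')^2}.$$
The potential term is affine in $\eta$. We have $|v_n|\le C(|\varphi_n'|+|\varphi_n|)$ and
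$$|\partial_\eta^jv_n|\le CL^{-j}(|\varphi_n'|+|\varphi_n|)\mathbf 1_I\qquad(j=1,2).$$
Lemma 3(a) therefore gives $|\mathcal E''|\le CL^{-2}L^{5/2}$. The variational principle gives $\mathcal E'(0)=0$. Hence
$$\int\Psi_\eta^2\,|\nabla\log(\Psi_\eta/\Omega)|^2\le\mathcal E(\eta)-E_0\le C\eta^2L^{1/2}. \tag{8}$$
For the first inequality, integration by parts gives $\int|\nabla\Psi-\Psi\nabla\log\Omega|^2=\langle\Psi,(H-E_0)\Psi\rangle$ when $\Psi\in C_c^\infty(W)$. The inequality "$\le$" extends to the form domain by Fatou's lemma.

**Step 2: the drift of $Z$.** Let $\gamma_i=1+\eta\chi'(X_i)$. By Itô's formula,
$$dZ_i=\sqrt2\,\gamma_i\,dB_i+(b_i(Z)+m_i)\,dt,\qquad m_i=\gamma_ib_i(X)+\eta\chi''(X_i)+\dot\eta\chi(X_i)-b_i(Z).$$
Since $2\partial_i\log\Psi_\eta(Z)=\gamma_i^{-1}b_i(X)-\gamma_i^{-2}\eta\chi''(X_i)$, we can write
$$m_i=2\partial_i\log(\Psi_\eta/\Omega)(Z)+(\gamma_i-\gamma_i^{-1})b_i(X)+(1+\gamma_i^{-2})\eta\chi''(X_i)+\dot\eta\chi(X_i).$$
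The first term is controlled by (8). For the second, $|\gamma_i-\gamma_i^{-1}|\le C\eta_0L^{-1}\mathbf 1_I(X_i)$, and orthonormality of the $\varphi_n$ gives
$$\mathbb E\sum_i\mathbf 1_I(X_i)\,b_i(X)^2=4\sum_{n\le M}\int_I\varphi_n'^2\le CL^{5/2}.$$
For the last two terms use $\mathbb EN_{2L}\le CL^{3/2}$. Altogether,
$$\mathbb E|m(t)|^2\le C\big(\eta_0^2L^{1/2}+\dot\eta(t)^2L^{3/2}\big). \tag{9}$$

**Step 3: construction of $Y$.** Starting from $Z(t_0)$, solve
$$dY=(b(Y)+u)\,dt+\sqrt2\,dB,\qquad u=\big(m-L(Y-Z)\big)\mathbf 1_{t<\sigma}.$$
Here $\sigma$ is the first time at which $|Y-Z|=\eta_0$, or $\int_{t_0}^t|m|^2=1+M^2\,\mathbb E\int_{t_0}^T|m|^2$, or $t=T$.

Since $b$ is locally Lipschitz, there is a unique solution until $Y$ leaves every compact subset of $W$. Set $u=0$ after that time. Then $\int|u|^2$ is bounded by a constant, so Girsanov's theorem gives an equivalent measure under which $Y$ solves (1). In particular, $Y$ never leaves $W$. The entropy formula, applied conditionally on $X(t_0)$, bounds the left side of (6) by $\frac14\mathbb E\int|u|^2$.

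**Step 4: the tracking error.** Put $e=Y-Z$ and $V=|e|^2/\eta_0^2$. Before time $\sigma$,
$$de_i=\big(b_i(Y)-b_i(Z)-Le_i\big)\,dt-\sqrt2\,\eta\chi'(X_i)\,dB_i .$$
By (2),
$$dV\le(-2LV+CL^{-2}N_{2L})\,dt+d\mathcal M,\qquad d\langle\mathcal M\rangle\le CL^{-2}V\,dt, \tag{10}$$
where $\mathcal M$ is a martingale. Taking expectations gives
$$\mathbb E\int_{t_0}^\sigma L^2|e|^2\,dt\le C\eta_0^2L^{1/2}(T-t_0).$$
Together with (9), this proves (6).

Now let $\lambda=L^{3/2}$. Since $L\ge C_0$, (10) shows that the drift of $\exp(\lambda V)$ is at most
$$\lambda\exp(\lambda V)\,(-LV+CL^{-2}N_{2L}).$$
This is positive only when $\lambda V\le CL^{-3/2}N_{2L}$, so it is at most $L\exp(2CL^{-3/2}N_{2L})$. A sum $N$ of independent Bernoulli variables satisfies $\mathbb E\exp(sN)\le\exp((\exp(s)-1)\mathbb EN)$. The expected drift is therefore at most $CL$.

Thus $\mathbb E\exp(\lambda V(\tau))\le CM^2$ for every stopping time $\tau\le\sigma$. By Markov's inequality, $V$ reaches $\theta^2$ by time $\sigma$ with probability at most $CM^2\exp(-\theta^2L^{3/2})$. The threshold for $\int|m|^2$ is reached with probability at most $M^{-2}$. This proves (7). ∎

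## 5. Proof of Theorem 2(a)

Let $J=[-S,T+S]$ with $T\le M$. Call boundary data $(x,y,g)$ *good* if $|g|\le\varepsilon$ and $x+2\varepsilon,\ y+2\varepsilon\in\mathcal G_2$. By Lemma 3(c), the boundary data of $A$, and those of $X$, are good with probability at least $1-CM^{-2}$. For good data,
$$(x,y,-2\varepsilon)\le(x,y,g)\le(x+4\varepsilon,y+4\varepsilon,2\varepsilon).$$

Let $p,q,q^+$ be the images of the three Gibbs measures under a threshold map $\pi$ of $\{1,\dots,M\}\times[0,T]$. The two outer measures are shifts of $P^{x+2\varepsilon,y+2\varepsilon,0}$. Lemma 4 gives
$$d_{TV}\big(p,\operatorname{Law}\pi(X-2\varepsilon)\big)\le2e^{-M},\qquad d_{TV}\big(q^+,\operatorname{Law}\pi(X+2\varepsilon)\big)\le2e^{-M}. \tag{11}$$
Lemma 5(a) gives $p(\psi)\le q(\psi)\le q^+(\psi)$ for increasing $\psi$.

We record one consequence for later. Take $\pi(w)=\mathbf 1\{w_i(0)>z\}$, average over the boundary data of $A$, and use Lemma 3(b). This gives
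$$\mathbb P\big(|X_i(0)-a+(3\pi i/2)^{2/3}|>Ci^{-1/3}\log M\big)\le CM^{-2}\qquad(M^{1/4}\le i\le M). \tag{12}$$

To prove Theorem 2(a), we may assume $R\log M\le1$. Then $T\le M$, and $L:=C_0k^{2/3}\le a/4$. Apply Lemma 6 with
$$t_0=-\sqrt L,\qquad\eta(t)=5\varepsilon\min(1,1+t/\sqrt L),\qquad\eta_0=5\varepsilon,\qquad\theta=1/5 .$$
Here $Y(t_0)=X(t_0)$. By (6) and convexity,
$$d_H(\operatorname{Law}Y,\operatorname{Law}X)^2\le C\varepsilon^2(L+T\sqrt L)\le CR^2\log^2M. \tag{13}$$
By (7) and Lemma 3(c), $Y\ge X+4\varepsilon$ on the window with probability at least $1-CM^{-2}$.

Let $\pi$ be a threshold map of the window, and put $q'=\operatorname{Law}\pi(Y-2\varepsilon)$. For every increasing $\psi$ with values in $[0,1]$,
$$q(\psi)\le q^+(\psi)\le q'(\psi)+CM^{-2}.$$
Lemma 5(c), (11) and (13) now give $d_H(p,q)^2\le CR^2\log^2M+C/M$. The last term can be absorbed because $R\ge M^{-1/3}$. Use (11) again and take the supremum over $\pi$. For all good data we obtain, on the window,
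$$d_H\big(P^{x,y,g},\operatorname{Law}(X-2\varepsilon)\big)\le CR\log M .$$
By (F2) and convexity, both $\operatorname{Law}A$ and $\operatorname{Law}X$ are within $CR\log M$ of $\operatorname{Law}(X-2\varepsilon)$ on the window. The triangle inequality completes the proof. ∎

## 6. The difference of the kernels

For $s\ge0$, put
$$\lambda=a+is,\qquad r(s)=\frac{\operatorname{Bi}(-\lambda)}{\operatorname{Ai}(-\lambda)}+i,\qquad\kappa(v)=\exp\Big(-\frac v{2\sqrt{1+v}}\Big).$$
The function $\kappa$ is integrable on $[0,\infty)$.

**Lemma 7.** For $x,y\ge a/2$,
$$K_X(x,y)-K_A(x,y)=\int_0^\infty\operatorname{Re}\big[r(s)\operatorname{Ai}(x-\lambda)\operatorname{Ai}(y-\lambda)\big]\,ds, \tag{14}$$
$$|r(s)|\,|\operatorname{Ai}(x-\lambda)|^2\le C(1+|x-a|)^{-1/2}e^{-(x-a)_+}\kappa(s\sqrt a). \tag{15}$$
For fixed $v\ge0$, $r(v/\sqrt a)$ converges as $M\to\infty$ to a limit with real part $1/\cosh2v$.

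*Proof.* The kernels $K_X$ and $K_A$ are the spectral projections onto $(-\infty,a)$ of $-\partial_x^2+x$, on $(0,\infty)$ with Dirichlet condition and on $\mathbb R$ respectively. The point $a$ is an eigenvalue of neither operator.

For $s>0$, both resolvent kernels at $\lambda$ have the form
$$\pi\operatorname{Ai}(x\vee y-\lambda)\,(\operatorname{Bi}+\zeta\operatorname{Ai})(x\wedge y-\lambda).$$
On the half-line, the boundary condition gives $\zeta=-\operatorname{Bi}(-\lambda)/\operatorname{Ai}(-\lambda)$. On the line, square integrability at $-\infty$ gives $\zeta=i$. The difference of the resolvents is therefore $-\pi r(s)\operatorname{Ai}(x-\lambda)\operatorname{Ai}(y-\lambda)$, an instance of Krein's formula. Now apply the spectral theorem to
$$\mathbf 1_{E<a}=\frac12-\frac1\pi\int_0^\infty\operatorname{Re}\frac1{E-a-is}\,ds\qquad(E\ne a).$$
This gives (14) weakly. It holds pointwise once (15) is proved.

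Let $\xi=\frac23\lambda^{3/2}$. The connection formulas and asymptotics in [DLMF, §§9.2, 9.7] give, uniformly in $s\ge0$,
$$(\operatorname{Bi}\pm i\operatorname{Ai})(-\lambda)=2e^{\pm i\pi/6}\operatorname{Ai}(\lambda e^{\mp i\pi/3})=\pi^{-1/2}\lambda^{-1/4}e^{\pm i(\xi+\pi/4)}(1+O(1/M)).$$
Hence
$$r=\frac{2i\varrho}{\varrho-1},\qquad\varrho=ie^{2i\xi}(1+O(1/M)).$$
We have $\operatorname{Im}\xi\ge s\sqrt a$ and $\xi=\pi M+is\sqrt a+O(s^2/\sqrt a)$. If $\operatorname{Im}\xi\le1$, then $\operatorname{Re}\varrho=o(1)$. Otherwise $|\varrho|\le\frac12$. In both cases $|r|\le Ce^{-2\operatorname{Im}\xi}$. For $s=v/\sqrt a$ we get $\varrho\to ie^{-2v}$, which gives the stated limit.

Finally, $\frac23\operatorname{Re}(-\lambda)^{3/2}=-\operatorname{Im}\xi$. So (3) yields
$$|\operatorname{Ai}(x-\lambda)|^2\le C(1+|x-a|)^{-1/2}\exp\Big(2\operatorname{Im}\xi-2\int_0^x\operatorname{Re}\sqrt{z-\lambda}\,dz\Big). \tag{16}$$
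The integrand is nonnegative. It is at least $s/(2|\lambda|^{1/2})$ on $[0,a/2]$, and at least $\sqrt{z-a}$ for $z\ge a$. Since $|\lambda|\le a(1+s\sqrt a)$, (15) follows. ∎

**Lemma 8.** For $1\le L\le a/4$, the point processes $X(0)$ and $A(0)$ can be coupled to agree on $(a-2L,\infty)$ with probability at least $1-C\sqrt{L/a}$.

*Proof.* The integrand in (14) has trace norm at most $|r(s)|\,\|\operatorname{Ai}(\cdot-\lambda)\|_2^2$. By (15), $\|K_X-K_A\|_1\le C\sqrt{L/a}$ on $L^2(a-2L,\infty)$.

It remains to show that determinantal processes with trace class kernels $0\le K,K'\le1$ are within total variation distance $\|K-K'\|_1$. If $K\le K'$, this follows from the monotone coupling in (F3), because the expected number of extra points is $\operatorname{Tr}(K'-K)$.

In general, first multiply both kernels by $1-\delta$. By the monotone case, this changes the laws by $O(\delta)$. Put $U=K'-K$ for the new kernels. For $j=0,\dots,n-1$, pass from $K+jU/n$ up to $K+jU/n+U_+/n$, and then down to $K+(j+1)U/n$. For large $n$ all these operators lie between $0$ and $1$. The total cost is at most $\operatorname{Tr}U_++\operatorname{Tr}U_-=\|U\|_1$. Let $\delta\to0$. ∎

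## 7. Proof of Theorem 2(b)

If $k\ge\log M$, take $L=c_0k^{2/3}$ with $c_0$ a small constant, and let $f=\chi$. If $k=1$, take $L=1$ and $f=\mathbf 1_{(a,\infty)}$. We compare the two laws through the statistic
$$G_k(w)=\frac1T\int_0^T\sum_{i\le k}f(w_i(t))\,dt,$$
understood as the value at time $0$ when $T=0$.

**The means.** We claim that
$$\mathbb EG_k(X)-\mathbb EG_k(A)\ge c\sqrt{L/a}. \tag{17}$$

First let $k\ge\log M$, and put $\Gamma(s)=\int\chi(x)\operatorname{Ai}(x-\lambda)^2dx$. By (F4), $\Gamma(0)\ge c\sqrt L$. Integration by parts gives $\Gamma'(s)=i\int\chi'(x)\operatorname{Ai}(x-\lambda)^2dx$. By (16), this is bounded when $s\sqrt a$ is bounded. So $\Gamma(v/\sqrt a)/\Gamma(0)\to1$ for fixed $v$, uniformly in $L$. Lemma 7 and dominated convergence give, uniformly in $L$,
$$\int\chi(x)(K_X-K_A)(x,x)\,dx=\frac{\Gamma(0)}{\sqrt a}\Big(\int_0^\infty\frac{dv}{\cosh2v}+o(1)\Big)=\Big(\frac\pi4+o(1)\Big)\frac{\Gamma(0)}{\sqrt a}.$$
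Discarding the curves of index above $k$ can only lower the mean for $A$. If $c_0$ is small, it lowers the mean for $X$ by at most
$$\mathbb E(N_{2L}-k)_+\le\exp(e^2\,\mathbb EN_{2L}-2k)\le e^{-k}\le1/M .$$
This proves (17) in the first case.

Now let $k=1$, and translate $(a,\infty)$ to $(0,\infty)$. Then $K_A$ becomes the Airy kernel $K$, which does not depend on $M$ and satisfies $0\le K\le1$ and $\det(1-K)>0$. Lemma 7 and dominated convergence give
$$\sqrt a\,(K_X-K)\to\tfrac\pi4\operatorname{Ai}\otimes\operatorname{Ai}$$
in trace norm. Differentiating the Fredholm determinant, we find that the left side of (17) equals
$$\det(1-K)-\det(1-K_X)=\frac{\pi/4+o(1)}{\sqrt a}\,\det(1-K)\,\langle\operatorname{Ai},(1-K)^{-1}\operatorname{Ai}\rangle .$$
This proves (17) for $k=1$. It also shows that $D_{TV}\ge cM^{-1/3}$.

**The variances.** We claim that
$$\operatorname{Var}G_k(X),\ \operatorname{Var}G_k(A)\le C/(1+T/\sqrt L). \tag{18}$$

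As in Lemma 4, the law of $X$ on $[0,T]$ is the limit of $P^{x,x,0}$ as $J\uparrow\mathbb R$. Since $f$ is increasing, Lemma 5(a) shows that all covariances $\operatorname{Cov}(f(X_i(s)),f(X_j(t)))$ are nonnegative. Hence $\operatorname{Var}G_k(X)\le\operatorname{Var}G_M(X)$.

Put $f_{nm}=\int f\varphi_n\varphi_m$ and $\Delta_{nm}=\omega_m-\omega_n$. Expanding $\Omega\sum_if(x_i)$ in Slater determinants gives
$$\operatorname{Cov}\Big(\sum_if(X_i(0)),\sum_if(X_i(t))\Big)=\sum_{n\le M<m}f_{nm}^2e^{-|t|\Delta_{nm}}.$$
So $\operatorname{Var}G_M(X)\le\sum f_{nm}^2\min(1,2/(T\Delta_{nm}))$, and it suffices to prove
$$\sum_{n\le M<m}f_{nm}^2\le C,\qquad\sum_{n\le M<m}f_{nm}^2/\Delta_{nm}\le C\sqrt L. \tag{19}$$

Consider first the pairs with $\Delta_{nm}\le L^{-1/2}$. For these, $\omega_n,\omega_m\in[a-1,a+1]$. By (F4),
$$f_{nm}^2\le f_{nn}f_{mm}\le CL/a,\qquad\Delta_{nm}\ge c(m-n)/\sqrt a .$$
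There are at most $j$ such pairs with $m-n=j$, and only $j\le C\sqrt{a/L}$ can occur. Summing over $j$ gives both bounds in (19) for these pairs.

For the remaining pairs and $f=\chi$, both bounds follow from the Dirichlet form identity
$$\sum_{n\le M<m}f_{nm}^2\Delta_{nm}=\mathbb E\sum_i\chi'(X_i(0))^2\le CL^{-1/2}.$$
For the indicator, they follow from $\sum f_{nm}^2=\operatorname{Var}N_0\le\mathbb EN_0\le C$.

This proves (18) for $X$. To obtain it for $A$, keep $k,L,T$ fixed and let the number of particles tend to infinity. The statistic is bounded, so its variance converges by Theorem 2(a).

**Conclusion.** Suppose a statistic $G$ has means differing by $d$ under $P$ and $Q$, and let $z$ be the midpoint of the two means. Cauchy–Schwarz gives
$$d=\Big|\int(G-z)(\sqrt{dP}-\sqrt{dQ})(\sqrt{dP}+\sqrt{dQ})\Big|\le d_H(P,Q)\,\big(2\operatorname{Var}_PG+2\operatorname{Var}_QG+d^2\big)^{1/2}.$$
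With (17) and (18), this yields
$$D_H\ge c\min\Big(1,\sqrt{(L+T\sqrt L)/a}\Big)\ge c\min(1,R).\qquad∎$$

## 8. Proof of Theorem 1

Necessity follows from Theorem 2(b), because $R\ge(k/M)^{1/3}$ and $D_{TV}\ge\frac12D_H^2$.

For sufficiency, let $k=o(M)$. We may assume $k\ge\log M$. The hypotheses allow us to choose $L=L_M$ with
$$L\ge\max(C_0k^{2/3},M^{1/3}),\qquad L=o(a),\qquad(T+1)\log^2M=o(\sqrt L).$$
Put $\varepsilon'=C_2L^{-1/2}\log M$ with $C_2$ a large constant, so that $\varepsilon\le\varepsilon'=o(1)$. We work on $J=[-1,T+S]$.

**Step 1: coupling the entrance data.** Let $x=X(-1)$, and let $(x',y,g)$ be the boundary data of $A$ on $J$. Couple the two ensembles at time $-1$ by Lemma 8. With probability $1-o(1)$, all of the following hold:

* $x_i=x_i'$ whenever $x_i>a-2L$, and there are at least $cL^{3/2}$ such indices. The count uses Lemma 3(a) and Chernoff's bound.
* $|x_i-x_i'|\le\varepsilon'$ for all other $i\le M$. This follows from Lemma 3(b), (12) and a union bound over $i\ge cL^{3/2}$.
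* $x\in\mathcal G_1$, $y+2\varepsilon'\in\mathcal G_2$ and $|g|\le\varepsilon'$, by Lemma 3(c).

Define
$$x^\pm=x\pm2\varepsilon'(1-\chi(x))=\Phi_{\mp2\varepsilon'}(x)\pm2\varepsilon'.$$
On the event above, $\Phi_{\mp2\varepsilon'}(x)\in\mathcal G_2$ and
$$(x^-,y,-2\varepsilon')\le(x',y,g)\le(x^+,y+4\varepsilon',2\varepsilon'). \tag{20}$$
Let $\mu_x^\pm$ be the law on the window of $w\pm2\varepsilon'$, where $w$ has law $Q_{-1,\Phi_{\mp2\varepsilon'}(x)}$. By Lemma 4, the lower and upper Gibbs measures in (20) are within $e^{-M}$ of $\mu_x^-$ and $\mu_x^+$ respectively.

**Step 2: reversing the order on the window.** Put $\delta=\varepsilon'L^{-1/2}$. Apply Lemma 6 twice, with
$$t_0=-1,\qquad\eta^\pm(t)=\mp\big(2\varepsilon'+\delta\min(1,t+1)\big),\qquad\eta_0=3\varepsilon',\qquad\theta=\delta/\eta_0 .$$
Call the resulting processes $Y^\pm$. They start from $\Phi_{\mp2\varepsilon'}(x)$. The right side of (6) is at most
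$$C\varepsilon'^2\sqrt L\,(T+1)\le C(T+1)\log^2M/\sqrt L=o(1).$$
The right side of (7) is also $o(1)$, because $\theta^2L^{3/2}=\sqrt L/9\ge M^{1/6}/9$. Together with Lemma 3(c), this shows that with probability $1-o(1)$,
$$Y^++2\varepsilon'\le X\le Y^--2\varepsilon'\qquad\text{on the window.}$$

Now condition on $X(-1)=x$. Let $\rho(x)$ be the conditional probability that these inequalities fail, plus the two total variation distances on the window between $\operatorname{Law}(Y^\pm\pm2\varepsilon'\mid x)$ and $\mu_x^\pm$. Then $\mathbb E\rho(X(-1))=o(1)$. For every increasing measurable function $\psi$ of the window with values in $[0,1]$,
$$\mu_x^+(\psi)\le\mu_x^-(\psi)+\rho(x). \tag{21}$$

**Step 3: conclusion.** Work on the event of Step 1. Let $p,q,q^+$ be the images of the three Gibbs measures in (20) under a threshold map of the window. By Lemma 5(a), Lemma 5(b) and (21),
$$d_{TV}(p,q)\le\sup_\psi\,(q^+(\psi)-p(\psi))\le\rho(x)+2e^{-M}.$$
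Taking the supremum over threshold maps gives, on the window,
$$d_{TV}(P^{x',y,g},\mu_x^-)\le\rho(x)+3e^{-M}.$$
Average over the coupling. By (F2), the law of $A$ on the window is within $o(1)$ of the mixture $\mathbb E\,\mu^-_{X(-1)}$.

The same argument applies with $(x',y,g)$ replaced by the boundary data $(x,X(T+S),0)$ of $X$. So the law of $X$ on the window is within $o(1)$ of the same mixture. Hence $D_{TV}(M,k,T)\to0$. ∎
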